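\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\otp}{otp}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Coh}{\mathbb{A}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}

\title{Small Forcing over the Levy Model}
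\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that after the Levy collapse of an inaccessible cardinal to $\aleph_2$, no $\omega_1$-preserving forcing notion of cardinality $\aleph_1$ adds a Kurepa tree. This answers two questions of Jin and Shelah. We also show that in Mitchell's model the tree property at $\omega_2$ and the guessing model property survive every such forcing notion.
\end{abstract}
\maketitle

\section{Introduction}

In 1971, Silver \cite{Silver} showed that Kurepa trees need not exist: there are none after an inaccessible cardinal is collapsed to $\aleph_2$ with countable conditions. We call this extension the \emph{Levy model}. A Kurepa tree has cardinality $\aleph_1$, but the usual forcing notions for adding one have cardinality $\aleph_2$, because they add its branches as well. Jin and Shelah \cite{JinShelah} asked whether a smaller forcing can do the same.

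\begin{definition}
A forcing notion is \textbf{small} if it has cardinality at most $\aleph_1$ and preserves $\omega_1$.
\end{definition}

Jin and Shelah proved that over the Levy model a small forcing adds no Kurepa tree if it adds no countable sequences of ordinals, or if it is $(S,\omega)$-proper for some stationary $S$. They also handled several other examples, such as the forcing that adds a club with finite conditions. Their paper ends with three questions. The first asks whether some small proper forcing, or any small forcing at all, adds a Kurepa tree over the Levy model. The second, posed in case the answer is positive, asks whether every model of $\CH$ has a small forcing that adds a Kurepa tree. The third asks for a model of $\CH$ without Kurepa trees over which a small c.c.c.\ forcing adds one; such a model was constructed by Krueger and Stejskalov\'a \cite{KS}. To our knowledge, the first two have remained open. In another direction, Jensen and Schlechta \cite{JensenSchlechta} proved that if the collapsed cardinal is Mahlo, then no c.c.c.\ forcing adds a Kurepa tree.

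This paper is organized as follows. Section \ref{sec:prelim} contains the preliminaries. In Section \ref{sec:counting} we prove in ZFC that if $\PP$ is small, then a $\sigma$-closed forcing from the ground model adds no branch to an $\omega_1$-tree of $V^{\PP}$. This was known for c.c.c.\ forcing \cite{JensenSchlechta, Unger} and under the additional hypotheses of \cite[Lemmas 4 and 8]{JinShelah}.

Our main result appears in Section \ref{sec:levy}. It answers both questions in the negative, and extends the theorem of Jensen and Schlechta.

\begin{theorem*}
In the Levy model, no small forcing adds a Kurepa tree. If the collapsed cardinal is Mahlo, then neither does a small forcing followed by a c.c.c.\ forcing of any cardinality.
\end{theorem*}

Both parts of the definition of smallness are needed. Over the Levy model, Kurepa trees are added by $\Col(\omega,\omega_1)$ and by a $\sigma$-closed forcing of cardinality $\aleph_2$; see \cite{JinShelah}. The large cardinals are necessary too, by results of Solovay and Jensen; see the introduction of \cite{KS}. We prove the first statement at every regular uncountable cardinal.

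The method has parallels in the work of Giron and Hayut on sealed Kurepa trees \cite{GH}. They equip a tree with a weakly monotone function into $\omega$ which is constant, above the height of a countable model, along every branch that belongs to the model. The function is unbounded on the new branches they consider, so adding one collapses $\omega_1$. They also obtain distinct branches by duplicating a segment of the Levy collapse. Instead of forcing a monotone function onto the given tree, we take a tree that carries one canonically and map it into the closed forcing, using duplication to separate its branches. The sealing of this one tree then passes to all $\omega_1$-trees (Corollary \ref{cor:characterization}).

In Section \ref{sec:mitchell} we show that in Mitchell's model, with the usual large cardinal in each case, small forcing preserves the non-existence of weak Kurepa trees, the tree property at $\omega_2$ and the guessing model property. The earlier preservation theorems for these principles \cite{Unger, HS, HLS, LS} assume that the forcing is c.c.c. Some restriction on the model is necessary, since Lambie-Hanson and Stejskalov\'a \cite{LS} showed that a small c.c.c.\ forcing can destroy the guessing model property. The last section lists some open questions.

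\section{Preliminaries}\label{sec:prelim}

Our notation follows \cite{Jech}, and $q\leq p$ means that $q$ is stronger. A forcing notion is \emph{$\mu$-closed} if every decreasing sequence of length less than $\mu$ has a lower bound. We often use \emph{mutual genericity}: if $K_0\times K_1$ is generic over $W$, then a subset of a set of $W$ that belongs to both $W[K_0]$ and $W[K_1]$ belongs to $W$.

\begin{notation}
For a tree $T$, we write $T_\alpha$ for its $\alpha$-th level and $T\res\alpha$ for $\bigcup_{\beta<\alpha}T_\beta$. A \emph{branch} is a chain that meets every level.
\end{notation}

\begin{definition}
Let $\mu$ be regular and uncountable. A tree $T$ of height $\mu$ with levels of cardinality less than $\mu$ is \emph{slim} if $|T_\alpha|\leq|\alpha|$ for all sufficiently large $\alpha<\mu$. A \emph{$\mu$-Kurepa tree} is a slim tree of height $\mu$ with more than $\mu$ branches. A forcing notion is \emph{$\mu$-small} if it has cardinality at most $\mu$ and preserves cofinalities.
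\end{definition}

When $\mu$ is a successor cardinal, every $\mu$-tree is slim. For $\mu=\omega_1$ we recover Kurepa trees and small forcing. We take the underlying set of a $\mu$-small forcing to be a subset of $\mu$.

\begin{remark}\label{rem:down}
Suppose that $V\subseteq V'$ have the same regular cardinals up to and including $\mu$. If $\PP\in V$ is a forcing on a subset of $\mu$ which is $\mu$-small in $V'$, then it is $\mu$-small in $V$, because a filter generic over $V'$ is generic over $V$.
\end{remark}

The next lemma is elementary, and we include the proof for completeness.

\begin{lemma}\label{lem:easton}
Let $\PP$ be small, let $\QQ$ be $\sigma$-closed, and let $H\times K\subseteq\PP\times\QQ$ be generic.
\begin{enumerate}
\item Every $\omega$-sequence of ordinals in $V[H][K]$ belongs to $V[H]$. In particular, $\QQ$ forces that $\PP$ is small.
\item Every Suslin tree of $V[H]$ is Suslin in $V[H][K]$.
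\item If $\CH$ holds in $V$, then it holds in $V[H]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q\in\QQ$, and let $\dot D_i$, for $i<\omega_1$, be $\PP$-names for open sets dense below $q$. In $V$, list the pairs $(p,i)\in\PP\times\omega_1$ in length $\omega_1$. Build a decreasing sequence $\langle q_\xi\mid\xi<\omega_1\rangle$ below $q$ such that, if $(p,i)$ is the $\xi$-th pair, some extension of $p$ forces $q_\xi\in\dot D_i$. By density, this sequence meets every $\dot D_i^H$.

Since $\omega_1$ is regular in $V[H]$, a single $q_\xi$ lies in $\dot D_n^H$ for all $n<\omega$. Thus $\QQ$ is $\sigma$-distributive in $V[H]$, which gives (1). For (2), suppose that $q$ forces over $V[H]$ that $\dot x$ is an injective enumeration of an uncountable chain or antichain. A decreasing sequence that decides every $\dot x(i)$ yields such a chain or antichain in $V[H]$.

For (3), let $\dot r$ name a subset of $\omega$. There is $\delta<\omega_1$ such that each statement $n\in\dot r$ is decided by a condition in $H\cap\delta$. So $\dot r^H$ is determined by $H\cap\delta$ and the set $\{(p,n)\mid p\in\PP\cap\delta,\ p\Vdash n\in\dot r\}$. Under $\CH$ there are only $\aleph_1$ such pairs of objects.
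\end{proof}

\subsection{Suslin subtrees}

\begin{definition}
A \emph{Suslin subtree} of an $\omega_1$-tree $T$ is a non-empty downward closed $U\subseteq T$ with no uncountable chain or antichain, in which every node has uncountably many extensions. For $t\in U$, the \emph{cone} $U^t$ is the set of nodes of $U$ comparable with $t$. It is again a Suslin subtree.
\end{definition}

\begin{lemma}\label{lem:cone}
If $U$ is a Suslin subtree and $X\subseteq U$ is downward closed, then $U^t\subseteq X$ for all but countably many $t\in X$.
\end{lemma}

\begin{proof}
The minimal elements of $U\setminus X$ form an antichain, so they lie in some $T\res\gamma$ with $\gamma<\omega_1$. Every $t\in X$ of height at least $\gamma$ is as required.
\end{proof}

\subsection{Approximation}

\begin{definition}[Hamkins \cite{Hamkins}]
Let $W\subseteq W'$ be transitive models. A subset $b$ of a set of $W$ is \emph{approximated by $W$} if $b\cap a\in W$ for every $a$ that is countable in $W$. The pair $(W,W')$ has the \emph{approximation property} if every such $b\in W'$ belongs to $W$.
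\end{definition}

It is enough to consider sets of ordinals. A branch of a tree $T\in W$ whose height has uncountable cofinality in $W$ is always approximated by $W$.

We write $\Coh_I$ for the Cohen forcing of finite partial functions from $I\times\omega$ to $2$. The following is well known.

\begin{lemma}\label{lem:cohen}
If $A\subseteq\Coh_I$ is generic over $W$, then $(W,W[A])$ has the approximation property.
\end{lemma}

\begin{proof}
Suppose that $p$ forces $\dot b$ to be a new approximated set of ordinals. In $W$, take a countable elementary submodel $M$ of a large $H(\chi)$ containing $I$, $p$ and $\dot b$. Let $q\leq p$ decide $\dot b\cap M$. By elementarity, $M$ contains an ordinal $\gamma$ and two extensions of $q\cap M$ that decide $\gamma\in\dot b$ in opposite ways. Both are compatible with $q$, a contradiction.
\end{proof}

\section{The Counting Tree}\label{sec:counting}

In this section we show that closed forcing adds no branches over a small extension. Let us first explain the difficulty. Silver's argument builds a binary tree of conditions in $\QQ$, of height $\omega$, such that the two successors of each node disagree about the new branch. Over $V^{\PP}$, the disagreement must be forced by a dense subset of $\PP$. If $\PP$ is not c.c.c., a single splitting may take $\omega_1$ many steps, and no lower bound is left for the next one. Jin and Shelah cut these constructions at the heights of $\omega$ many models, and so they need a condition that is generic for all of those models.

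We will run all the splittings in parallel for $\omega_1$ steps, and choose where to cut only after forcing with $\PP$. The tree that organizes this is the familiar tree of functions with small support.

Fix infinite regular cardinals $\theta<\mu$ such that $|\alpha|^{<\theta}<\mu$ for all $\alpha<\mu$, and let
\[S=\{\delta<\mu\mid\cf\delta=\theta\}.\]
The main case is $\theta=\omega$ and $\mu=\omega_1$.

\begin{definition}
The \emph{counting tree} is
\[F=\{(\xi,s)\mid \xi<\mu,\ s\subseteq\xi,\ |s|<\theta\},\]
where $(\zeta,r)\leq_F(\xi,s)$ if $\zeta\leq\xi$ and $r=s\cap\zeta$. It carries the weakly monotone function $f\colon F\to\theta$ given by $f(\xi,s)=\otp s$. We always compute $F$ in the ground model.
\end{definition}

The levels of $F$ have cardinality less than $\mu$. Let us first look at the main case. If $N$ is a countable elementary submodel and $\eta=N\cap\omega_1$, then every node of $F_\eta$ lies on a branch from $N$, and $f$ is constant on that branch from level $\eta$ on. This is the behaviour that the side conditions of \cite[Section 4]{GH} impose on a generic function, and it has the same effect.

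\begin{lemma}\label{lem:sealed}
Let $\theta=\omega$ and $\mu=\omega_1$. Then $F$ has a new branch in an outer model if and only if $\omega_1^V$ is countable there.
\end{lemma}

\begin{proof}
The branches are the sets $\{(\xi,z\cap\xi)\mid\xi<\omega_1^V\}$, where $z\subseteq\omega_1^V$ and every $z\cap\xi$ is finite. If $f$ is bounded on the branch, then $z$ is finite and the branch is in $V$. Otherwise $z$ is cofinal in $\omega_1^V$ and has order type $\omega$.
\end{proof}

We return to general $\theta$ and $\mu$. All the results of the paper rest on the next lemma.

\begin{lemma}\label{lem:main}
Let $\PP$ be $\mu$-small, let $\QQ$ be $\mu$-closed, let $q^*\in\QQ$, and let $H\subseteq\PP$ be generic. Suppose that $D\in V[H]$ is an open subset of $\QQ\times\QQ$ which is dense below $(q^*,q^*)$. Then there are a map $e\colon F\to\QQ$ in $V$ and a club $C\subseteq\mu$ in $V[H]$ such that:
\begin{enumerate}
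\item $e(0,\emptyset)=q^*$, and $x\leq_F y$ implies $e(y)\leq e(x)$.
\item If $\eta\in C\cap S$ and $x,y\in F_\eta$ are distinct, then $(e(x),e(y))\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a name $\dot D$ for $D$ which is forced by every condition to be open and dense below $(q^*,q^*)$. Work in $V$. There are $\mu$ triples $(p,s,t)$ with $p\in\PP$ and with $s,t\in[\mu]^{<\theta}$ distinct. List them as $\langle(p_\xi,s_\xi,t_\xi)\mid\xi<\mu\rangle$, each one cofinally often.

We define $e$ level by level, starting with $e(0,\emptyset)=q^*$. For limit $\xi$, let $e(\xi,s)$ be a lower bound of $\langle e(\zeta,s\cap\zeta)\mid\zeta<\xi\rangle$. Suppose that $e$ is defined on $F_\xi$. If $s_\xi\cup t_\xi\subseteq\xi$, choose $p'_\xi\leq p_\xi$, $r\leq e(\xi,s_\xi)$ and $r'\leq e(\xi,t_\xi)$ with
\[p'_\xi\Vdash(r,r')\in\dot D,\]
and put $e(\xi+1,s_\xi)=r$ and $e(\xi+1,t_\xi)=r'$. Every node of $F_{\xi+1}$ that has not received a value in this way gets the value of its predecessor. This gives (1).

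For distinct $s,t\in[\mu]^{<\theta}$, the set
\[\{p'_\xi\mid (s_\xi,t_\xi)=(s,t),\ s\cup t\subseteq\xi\}\]
is dense in $\PP$, so it meets $H$. Hence in $V[H]$ we can choose $\xi(s,t)<\mu$ such that $s\cup t\subseteq\xi(s,t)$ and
\[\big(e(\xi(s,t),s),\ e(\xi(s,t),t)\big)\in D.\]
For $\alpha<\mu$, let $h(\alpha)$ be the supremum of $\xi(s,t)$ over all distinct $s,t\in([\alpha]^{<\theta})^V$. There are fewer than $\mu$ such pairs and $\mu$ is regular in $V[H]$, so $h(\alpha)<\mu$. Let $C$ be the club of ordinals closed under $h$.

Let $\eta\in C\cap S$, and let $(\eta,s)$ and $(\eta,t)$ be distinct nodes. Since $\cf\eta=\theta$, both $s$ and $t$ are bounded in $\eta$, and therefore $\xi(s,t)<\eta$. Then $(\xi(s,t),s)\leq_F(\eta,s)$ and $(\xi(s,t),t)\leq_F(\eta,t)$. As $D$ is open, (2) follows.
\end{proof}

The club $C$ need not contain any infinite set from $V$. This does no harm, because the paths through $F$ that we use next are chosen in $V$ and need not follow $C$.

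\begin{notation}\label{not:qz}
For $\delta\in S$, let $Z_\delta$ be the set, computed in $V$, of cofinal subsets of $\delta$ of order type $\theta$. Given $e$ as above and $z\in Z_\delta$, the sequence $\langle e(\xi,z\cap\xi)\mid\xi<\delta\rangle$ is decreasing and belongs to $V$. Let $q_z\in\QQ$ be a lower bound for it.
\end{notation}

\begin{lemma}\label{lem:count}
If $\delta\in S$ is closed under ordinal addition, then $|Z_\delta|\geq|\delta|^\theta$ in $V$.
\end{lemma}

\begin{proof}
Fix a cofinal sequence $\langle\delta_i\mid i<\theta\rangle$ in $\delta$. For $y\colon\theta\to\delta$ define
\[z_y(i)=\Big(\sup_{j<i}z_y(j)\Big)+\delta_i+y(i)+1.\]
This sequence is strictly increasing and cofinal in $\delta$. Its range determines $y$, by left cancellation.
\end{proof}

\subsection{Branches over a small extension}

If $\dot U$ is a $\QQ$-name, we write $\dot U_0$ and $\dot U_1$ for the $\QQ\times\QQ$-names of its interpretations by the two coordinates of the generic filter.

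\begin{lemma}\label{lem:disjoint}
Let $\mu$ be regular and uncountable, let $\PP$ be $\mu$-small, and let $\QQ$ be $\mu$-closed. Let $H\subseteq\PP$ be generic, and let $T\in V[H]$ be a slim tree of height $\mu$. Suppose that, over $V[H]$, the condition $q^*\in\QQ$ forces $\dot U$ to be a downward closed subset of $T$ that meets every level. Then $(q^*,q^*)$ does not force that $\dot U_0\cap\dot U_1$ misses a level of $T$.
\end{lemma}

\begin{proof}
We first choose $\theta$, in $V$. If $\mu$ is a limit cardinal, let $\theta=\omega$. If $\mu=\nu^+$, let $\theta\leq\nu$ be least with $\nu^\theta>\nu$. Then $\nu^{<\theta}=\nu$, and $\theta$ is regular, since otherwise $\nu^\theta=(\nu^{<\theta})^{\cf\theta}=\nu$. In both cases $|\alpha|^{<\theta}<\mu$ for all $\alpha<\mu$. Moreover, there is a club in $\mu$ all of whose members $\delta\in S$ satisfy $|\delta|^\theta>|\delta|$. In the first case take the uncountable cardinals below $\mu$, and in the second take $\mu\setminus\nu$.

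Assume that the conclusion fails, and work in $V[H]$. Say that $\gamma<\mu$ \emph{separates} $q$ and $q'$ if
\[(q,q')\Vdash\dot U_0\cap\dot U_1\cap T_\gamma=\emptyset.\]
For $q,q'\leq q^*$, this passes to larger ordinals and to stronger conditions. Let $D$ be the set of pairs below $(q^*,q^*)$ that are separated by some ordinal. By assumption $D$ is dense below $(q^*,q^*)$. Let $e$ and $C$ be given by Lemma \ref{lem:main}. For $\eta\in C\cap S$, as $|F_\eta|<\mu$, there is a single $g(\eta)<\mu$ which separates $e(x)$ and $e(y)$ for all distinct $x,y\in F_\eta$.

Since $\PP$ preserves cofinalities, $S$ is stationary. So we can choose $\delta\in S$ such that:
\begin{itemize}
\item $C\cap S\cap\delta$ is unbounded in $\delta$, and $g$ maps it into $\delta$;
\item $\delta$ is closed under ordinal addition, and $|\delta|^\theta>|\delta|$ holds in $V$;
\item $|T_\delta|\leq|\delta|$.
\end{itemize}
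Let $z,z'\in Z_\delta$ be distinct, and pick $\eta\in C\cap S\cap\delta$ with $z\cap\eta\neq z'\cap\eta$. Then $g(\eta)$ separates $e(\eta,z\cap\eta)$ and $e(\eta,z'\cap\eta)$. Hence $\delta$ separates $q_z$ and $q_{z'}$.

For each $z\in Z_\delta$, choose $t_z\in T_\delta$ which is forced into $\dot U$ by some extension of $q_z$. By the previous paragraph, the map $z\mapsto t_z$ is injective. But $|Z_\delta|>|\delta|$, by Lemma \ref{lem:count} and the preservation of cardinals. This contradicts $|T_\delta|\leq|\delta|$.
\end{proof}

\begin{theorem}\label{thm:branch}
Let $\mu$ be regular and uncountable, let $\PP$ be $\mu$-small, let $\QQ$ be $\mu$-closed, and let $H\times K\subseteq\PP\times\QQ$ be generic. If $T\in V[H]$ is a slim tree of height $\mu$, then every branch of $T$ in $V[H][K]$ belongs to $V[H]$.
\end{theorem}

\begin{proof}
Suppose that $q^*$ forces over $V[H]$ that $\dot b$ is a new branch. By mutual genericity, $(q^*,q^*)$ forces $\dot b_0\neq\dot b_1$. Two distinct branches are disjoint on some level, and this contradicts Lemma \ref{lem:disjoint}.
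\end{proof}

We can now say exactly which forcing notions, of any cardinality, satisfy the conclusion of this theorem at $\omega_1$.

\begin{corollary}\label{cor:characterization}
Let $\PP$ preserve $\omega_1$, and let $\lambda=\max(|\PP|,\aleph_1)$. The following are equivalent.
\begin{enumerate}
\item No $\sigma$-closed forcing from $V$ adds, over $V^{\PP}$, a branch to an $\omega_1$-tree of $V^{\PP}$.
\item No $\sigma$-closed forcing from $V$ adds, over $V^{\PP}$, a branch to the counting tree with $\theta=\omega$ and $\mu=\omega_1$.
\item $\PP\times\Col(\omega_1,\lambda)$ preserves $\omega_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Lemma \ref{lem:sealed}. Assume (3). Let $\QQ$ be $\sigma$-closed, and let $H\times K\times L$ be generic for $\PP\times\QQ\times\Col(\omega_1,\lambda)$. In $V[L]$, the forcing $\PP$ is small and $\QQ$ is still $\sigma$-closed. By Theorem \ref{thm:branch}, a branch in $V[H][K]$ of an $\omega_1$-tree from $V[H]$ belongs to $V[H][L]$. By mutual genericity it belongs to $V[H]$.
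\end{proof}

\section{No Small Forcing Adds a Kurepa Tree}\label{sec:levy}

In this section we prove the main theorem. The first part treats an inaccessible cardinal and the second a Mahlo cardinal. For a generic $G\subseteq\Col(\mu,{<}\kappa)$, we write $G_\alpha$ for its restriction to $\Col(\mu,{<}\alpha)$.

\subsection{Collapsing an inaccessible cardinal}

\begin{theorem}\label{thm:levy}
Let $\mu$ be regular and uncountable, let $\kappa>\mu$ be inaccessible, and let $G\subseteq\Col(\mu,{<}\kappa)$ be generic. In $V[G]$, every $\mu$-small forcing notion forces that there are no $\mu$-Kurepa trees.
\end{theorem}

\begin{proof}
Let $\PP\in V[G]$ be $\mu$-small, let $H\subseteq\PP$ be generic over $V[G]$, and let $T\in V[G][H]$ be a slim tree of height $\mu$. We may assume that its underlying set is $\mu$. Both $\PP$ and a $\PP$-name for $T$ are coded by subsets of $\mu$. By the $\kappa$-c.c., they belong to $V[G_\alpha]$ for some $\alpha<\kappa$.

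In $V[G_\alpha]$, the rest of the collapse is $\mu$-closed, and $\PP$ is $\mu$-small by Remark \ref{rem:down}. The tree $T$ is slim in $V[G_\alpha][H]$, as this model has the same cardinals up to $\mu$ as $V[G][H]$. By Theorem \ref{thm:branch}, applied over $V[G_\alpha]$, every branch of $T$ in $V[G][H]$ lies in $V[G_\alpha][H]$. There $\kappa$ is inaccessible, so $T$ has fewer than $\kappa$ branches. Since $\kappa=\mu^+$ in $V[G][H]$, the tree $T$ is not $\mu$-Kurepa.
\end{proof}

The Levy model satisfies $\CH$. Thus the case $\mu=\omega_1$ answers both Question 1 and Question 2 of \cite{JinShelah}.

\subsection{Collapsing a Mahlo cardinal}

A name for a new branch in a c.c.c.\ forcing gives rise to a Suslin subtree. We therefore need to know that closed forcing adds essentially no Suslin subtrees. For trivial $\RR$, the next lemma follows from Baumgartner's analysis of subtrees in $\sigma$-closed extensions \cite{Baumgartner}.

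\begin{lemma}\label{lem:suslin}
Let $\QQ$ be $\sigma$-closed, and let $K\times R\subseteq\QQ\times\RR$ be generic. Assume that $\RR$ is small in $V[K]$. Let $T\in V[R]$ be an $\omega_1$-tree, and let $U$ be a Suslin subtree of $T$ in $V[K][R]$. Then $U^t\in V[R]$ for all but countably many $t\in U$.
\end{lemma}

\begin{proof}
The set $Y=\{t\in U\mid U^t\notin V[R]\}$ is downward closed. If it is uncountable, then by Lemma \ref{lem:cone} it contains a cone. That cone is a Suslin subtree with no cone in $V[R]$. So it is enough to show that every Suslin subtree $U$ has some cone in $V[R]$.

Assume first that $\RR$ is small already in $V$. Suppose that $q^*$ forces over $V[R]$ that $\dot U$ is a Suslin subtree with no cone in $V[R]$. Let $K_0\times K_1$ be generic over $V[R]$ and contain $(q^*,q^*)$, and let $U_i=\dot U^{K_i}$. In $V[K_i]$, the forcing $\RR$ is small and $\QQ$ is $\sigma$-closed. By Lemma \ref{lem:easton}, both $U_0$ and $U_1$ are Suslin in $V[R][K_0][K_1]$. If $U_0\cap U_1$ were uncountable, Lemma \ref{lem:cone} would give a node $t$ with $U_0^t=U_1^t$. This cone would lie in $V[R]$, by mutual genericity. Hence $U_0\cap U_1$ is countable and misses a level. This contradicts Lemma \ref{lem:disjoint}.

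In the general case, take $q\in K$ forcing that $\RR$ is small. Let $L\subseteq\QQ$ be generic over $V[K][R]$, with $q\in L$. By Lemma \ref{lem:easton} over $V[K]$, the tree $U$ is still Suslin in $V[K][R][L]$. The first case, applied over $V[L]$, gives a cone of $U$ in $V[R][L]$. This cone is also in $V[R][K]$, so it is in $V[R]$.
\end{proof}

\begin{theorem}\label{thm:mahlo}
Let $\kappa$ be Mahlo, and let $G\subseteq\Col(\omega_1,{<}\kappa)$ be generic. In $V[G]$, let $\PP$ be small and let $\dot\BB$ be a $\PP$-name for a c.c.c.\ forcing. Then $\PP\ast\dot\BB$ forces that there are no Kurepa trees.
\end{theorem}

\begin{proof}
Let $H\ast B$ be generic, put $W=V[G][H]$, and suppose that $T$ is a Kurepa tree on $\omega_1$ in $W[B]$. In $W$ we have $\kappa=\omega_2$, and $\CH$ holds by Lemma \ref{lem:easton}. We may assume that $\BB$ is a complete Boolean algebra. Names for $T$ and for $\kappa$ of its branches generate a complete subalgebra of cardinality at most $\kappa^{\aleph_0}=\kappa$. So we may also assume that the underlying set of $\BB$ is contained in $\kappa$.

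Write $W_\alpha=V[G_\alpha][H]$, $\BB_\alpha=\BB\cap\alpha$ and $B_\alpha=B\cap\alpha$. Let $E$ be the set of $\alpha<\kappa$ which are inaccessible in $V$ and satisfy:
\begin{itemize}
\item $\PP\in V[G_\beta]$ for some $\beta<\alpha$;
\item $\BB_\alpha$ is a complete subalgebra of $\BB$ in $W$;
\item $\BB_\alpha\in W_\alpha$ and $T\in W_\alpha[B_\alpha]$.
\end{itemize}
By $\CH$, there is a club of $\alpha$ such that, if $\cf\alpha>\omega$, then $\BB_\alpha$ is closed under complements and countable joins. By the c.c.c.\ it is then a complete subalgebra. The other requirements hold on a club, by the $\kappa$-c.c. Since $\kappa$ is Mahlo in $V$ and $W[B]$ is a $\kappa$-c.c.\ extension of $V$, the set $E$ is stationary in $W[B]$.

\begin{claim}\label{claim:U}
For every $\alpha\in E$ there is a downward closed $U_\alpha\subseteq T$ in $W_\alpha[B_\alpha]$ which contains a branch of $T$ in $W[B]$, but contains none in $W[B_\alpha]$.
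\end{claim}

\begin{proof}
Take a $\PP$-name $\dot\BB_\alpha\in V[G_\alpha]$ for $\BB_\alpha$, and $p\in H$ forcing over $V[G]$ that it is a c.c.c.\ algebra on a subset of $\alpha$. Below $p$, the iteration $\PP\ast\dot\BB_\alpha$ has a dense subset $\RR\in V[G_\alpha]$ indexed by a subset of $\PP\times\alpha$. This $\RR$ is small in $V[G]$. By Theorem \ref{thm:levy}, $T$ has at most $\aleph_1$ branches in $W[B_\alpha]$. So it has a branch $b\in W[B]\setminus W[B_\alpha]$.

The model $W[B]$ is a c.c.c.\ extension of $W[B_\alpha]$. In $W[B_\alpha]$, fix a name $\dot b$ for $b$, and a condition $c$ of the generic filter which forces that $\dot b$ is a new branch. Let $U$ be the set of nodes that are forced into $\dot b$ by some extension of $c$. Then $b\subseteq U$, the set $U$ is downward closed, and each of its nodes has extensions on all higher levels. By the c.c.c., $U$ has no uncountable antichain. Since $\dot b$ is new, every node of $U$ has two incomparable extensions in $U$, so $U$ has no uncountable chain either. Thus $U$ is a Suslin subtree in $W[B_\alpha]$.

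Apply Lemma \ref{lem:suslin} over $V[G_\alpha]$, to $\RR$ and the rest of the collapse. We obtain $t\in b$ with $U^t\in W_\alpha[B_\alpha]$. Put $U_\alpha=U^t$.
\end{proof}

Let $\alpha\in E$. Then $\alpha=\omega_2$ in $W_\alpha$, and $\BB_\alpha$ is c.c.c.\ there. So a nice name for $U_\alpha$ is a set $N_\alpha\subseteq\omega_1\times\beta$ in $W_\alpha$, for some $\beta<\alpha$, such that
\[U_\alpha=\{t\mid\exists c\in B\ (t,c)\in N_\alpha\}.\]
By the $\alpha$-c.c.\ of $\Col(\omega_1,{<}\alpha)$, we can increase $\beta<\alpha$ so that $N_\alpha\in W_\beta$. Each $W_\beta$ has fewer than $\kappa$ subsets of $\omega_1\times\beta$. By Fodor's lemma in $W[B]$, there is a stationary $E'\subseteq E$ on which $U_\alpha$ takes a constant value $U$.

Let $b\in W[B]$ be a branch contained in $U$. By the c.c.c., $b\in W[B_\alpha]$ for all sufficiently large $\alpha\in E'$. This contradicts Claim \ref{claim:U}.
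\end{proof}

\section{The Mitchell Model}\label{sec:mitchell}

Mitchell's arguments \cite{Mitchell} depend on the fact that adding Cohen reals and then forcing with a $\sigma$-closed poset has the approximation property. In this section we show that this remains true over a small extension, where the second poset may no longer be closed.

\begin{theorem}\label{thm:approx}
Let $\PP$ be small, let $I$ be uncountable, let $J$ be any set, and let $\dot\QQ$ be an $\Coh_I$-name for a $\sigma$-closed forcing. Let $H\times(A\ast K)\times A'$ be generic for $\PP\times(\Coh_I\ast\dot\QQ)\times\Coh_J$. Then
\[\big(V[H],\ V[H][A][K][A']\big)\]
has the approximation property.
\end{theorem}

\begin{proof}
Put $W=V[H]$. Cohen forcing is c.c.c.\ in every extension, so $\PP$ is small in $V[A]$. By Lemma \ref{lem:easton} over $V[A]$, the filter $K$ adds no countable sequences of ordinals to $W[A]$. Hence every countable set of ordinals in $W[A][K]$ is contained in a countable set of $W$.

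Let $b\subseteq\lambda$ belong to $W[A][K][A']$ and be approximated by $W$. By the covering just noted, $b$ is approximated by $W[A][K]$, so $b\in W[A][K]$ by Lemma \ref{lem:cohen}. If $b\in W[A]$, then $b\in W$ by the same lemma. So assume, towards a contradiction, that $b\notin W[A]$.

Work in $W[A]$. Fix a $\QQ$-name $\dot b$ and $q^*\in\QQ$ forcing that $\dot b\subseteq\lambda$ is not in $W[A]$ and is approximated by $W$. Let $D$ be the set of pairs $(q,q')$ that decide $\gamma\in\dot b$ in opposite ways for some $\gamma<\lambda$. This set is open. It is dense below $(q^*,q^*)$, because every $q\leq q^*$ leaves some statement $\gamma\in\dot b$ undecided.

Apply Lemma \ref{lem:main} with ground model $V[A]$, $\theta=\omega$ and $\mu=\omega_1$. We obtain $e\in V[A]$ and $C\in W[A]$. Let $\delta<\omega_1$ be a limit point of $C\cap S$, and put $c=C\cap S\cap\delta$. By the c.c.c., there is a countable $a\subseteq\lambda$ in $W$ such that, for all $\eta\in c$ and all distinct $x,y\in F_\eta$, the conditions $e(x)$ and $e(y)$ decide $\gamma\in\dot b$ in opposite ways for some $\gamma\in a$.

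For $x\in F\res\delta$, let $u(x)$ be the partial function from $a$ to $2$ that records the statements $\gamma\in\dot b$ decided by $e(x)$. The function $u$ and the set $c$ are coded by a subset of a countable set of $W$. Hence they belong to $W'=W[A\res I_0]$ for some $I_0\subseteq I$ countable in $W$.

Let $r\in 2^\omega$ be the Cohen real added at a coordinate in $I\setminus I_0$. Then $r\in V[A]\setminus W'$. Fix in $V$ an increasing sequence $\langle\delta_n\mid n<\omega\rangle$ cofinal in $\delta$, and let
\[z=\{\delta_{2n+r(n)}\mid n<\omega\}.\]
As $z\in V[A]$, the lower bound $q_z$ of Notation \ref{not:qz} exists. Some extension of $q_z$ forces $\dot b\cap a=v$ for a set $v\in W$.

Let $\eta\in c$. The function $u(\eta,z\cap\eta)$ agrees with the characteristic function of $v$. By the choice of $a$, no other $u(x)$ with $x\in F_\eta$ does. So $z$ is definable from $u$, $c$ and $v$. It follows that $z\in W'$ and hence $r\in W'$, a contradiction.
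\end{proof}

We use the version of Mitchell's forcing that collapses at successor cardinals.

\begin{definition}
Let $\kappa$ be inaccessible. A condition in $\MM$ is a pair $(a,m)$, where $a\in\Coh_\kappa$, $m$ is a countable function whose domain consists of infinite successor cardinals below $\kappa$, and each $m(\gamma)$ is an $\Coh_\gamma$-name for a condition in $\Add(\omega_1,1)$. We put $(a',m')\leq(a,m)$ if $a'\supseteq a$, $\dom m'\supseteq\dom m$, and
\[a'\res\gamma\Vdash m'(\gamma)\leq m(\gamma)\quad\text{for all }\gamma\in\dom m.\]
Let $\MM_\beta$ consist of the conditions with $a\in\Coh_\beta$ and $\dom m\subseteq\beta$.
\end{definition}

We use the following standard facts \cite{Mitchell, Abraham}. With a suitable choice of names, $\MM\subseteq V_\kappa$ and $|\MM_\beta|<\kappa$ for $\beta<\kappa$. The forcing $\MM$ is $\kappa$-c.c., preserves $\omega_1$ and forces $\kappa=\omega_2$. A generic $G\subseteq\MM$ restricts to a generic $G_\beta\subseteq\MM_\beta$. Every $\omega$-sequence of ordinals in $V[G_\beta]$ lies in $V[A_\beta]$, where $A_\beta\subseteq\Coh_\beta$ is the Cohen part of $G_\beta$.

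\begin{lemma}\label{lem:quotient}
Let $G\subseteq\MM$ be generic, let $\PP$ be small in $V[G]$, and let $H\subseteq\PP$ be generic over $V[G]$. If $\alpha<\kappa$ is an uncountable limit cardinal of $V$ and $\PP\in V[G_\alpha]$, then $(V[G_\alpha][H],V[G][H])$ has the approximation property.
\end{lemma}

\begin{proof}
We use Abraham's term forcing analysis \cite{Abraham}, and recall the details since $\alpha$ need not be inaccessible. Let $\beta=(\alpha^+)^V$. There are no successor cardinals in $[\alpha,\beta)$, so $\MM_\beta\cong\MM_\alpha\times\Coh_{[\alpha,\beta)}$.

Let $\NN$ have the same conditions as $\MM$, with $a'\res\gamma$ replaced by $a'\res\min(\gamma,\beta)$ in the definition of the order. The identity is a projection from $\NN$ onto $\MM$. Indeed, let $(a',m')\leq_{\MM}(a,m)$. For $\gamma\in\dom m$, replace $m'(\gamma)$ by a name that equals $m'(\gamma)$ if $a'\res\gamma$ is in the generic filter, and equals $m(\gamma)$ otherwise. The resulting condition is below $(a,m)$ in $\NN$ and below $(a',m')$ in $\MM$.

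In $V[G_\beta]$, let $\QQ$ consist of the functions $m\in V$ as above with $\dom m\subseteq[\beta,\kappa)$. Put $m'\leq m$ if $\dom m'\supseteq\dom m$ and, for each $\gamma\in\dom m$, some member of $A_\beta$ forces $m'(\gamma)\leq m(\gamma)$. Splitting both coordinates at $\beta$ embeds $\NN$ densely into
\[(\MM_\beta\ast\dot\QQ)\times\Coh_{[\beta,\kappa)}.\]
The forcing $\QQ$ is $\sigma$-closed in $V[G_\beta]$. To see this, note that a decreasing sequence $\langle m_n\mid n<\omega\rangle$ lies in $V[A_\beta]$. Fix an $\Coh_\beta$-name for it which is forced to be decreasing. By the c.c.c., a countable set $d\in V$ of successor cardinals in $[\beta,\kappa)$ is forced to contain all the domains. For $\gamma\in d$, let $m(\gamma)$ be an $\Coh_\gamma$-name for the union of the conditions named by the $\dot m_n(\gamma)$. Then $m\in V$ is a lower bound.

Force with the quotient $\NN/G$ over $V[G][H]$. We obtain an extension of $V[G][H]$ of the form $V[G_\alpha][H][A][K][A']$, as in Theorem \ref{thm:approx} with ground model $V[G_\alpha]$, $I=[\alpha,\beta)$ and $J=[\beta,\kappa)$. By Remark \ref{rem:down}, $\PP$ is small in $V[G_\alpha]$, so the theorem applies. The approximation property passes to the intermediate model $V[G][H]$.
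\end{proof}

A \emph{weak Kurepa tree} is a tree of height and cardinality $\omega_1$ with more than $\aleph_1$ branches. Following Viale and Wei\ss{} \cite{VW}, a model $N\prec H(\chi)$ is \emph{guessing} if, whenever $d\subseteq x\in N$ and $d\cap a\in N$ for all countable $a\in N$, there is $d'\in N$ with $d'\cap N=d\cap N$. The \emph{guessing model property} says that for every regular $\chi\geq\omega_2$ there are stationarily many guessing $N\prec H(\chi)$ with $\omega_1\subseteq N$ and $|N|=\aleph_1$. Given Lemma \ref{lem:quotient}, the next theorem follows by the usual reflection arguments.

\begin{theorem}\label{thm:mitchell}
Let $\kappa$ be inaccessible, let $G\subseteq\MM$ be generic, and let $H$ be generic over $V[G]$ for a small forcing $\PP\in V[G]$. Then in $V[G][H]$:
\begin{enumerate}
\item There are no weak Kurepa trees.
\item If $\kappa$ is weakly compact in $V$, there are no $\omega_2$-Aronszajn trees.
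\item If $\kappa$ is supercompact in $V$, the guessing model property holds.
\end{enumerate}
\end{theorem}

\begin{proof}
By the $\kappa$-c.c., $\PP$ has an $\MM_\beta$-name $\dot\PP$ for some $\beta<\kappa$. For $\alpha>\beta$, put $W_\alpha=V[G_\alpha][H]$.

(1) Let $T$ be a tree on $\omega_1$ of height $\omega_1$. Then $T\in W_\alpha$ for some uncountable limit cardinal $\alpha\in(\beta,\kappa)$. By Lemma \ref{lem:quotient}, all its branches lie in $W_\alpha$, where $\kappa$ is inaccessible. So there are fewer than $\kappa=\omega_2$ of them.

(2) Suppose that a condition in $G\ast H$ forces that $\dot T\subseteq V_\kappa$ is a $\kappa$-Aronszajn tree whose $\xi$-th level is contained in $\{\xi\}\times\omega_1$. This is a $\Pi^1_1$ statement over $V_\kappa$, with $\MM\ast\dot\PP$ and $\dot T$ as predicates. By indescribability, there is an inaccessible $\alpha\in(\beta,\kappa)$ such that $T\res\alpha$ is an $\alpha$-Aronszajn tree in $W_\alpha$. The predecessors of a node of $T_\alpha$ form a branch of $T\res\alpha$. It is approximated by $W_\alpha$, so it lies in $W_\alpha$, a contradiction.

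(3) In $V[G][H]$, let $\chi\geq\kappa$ be regular and let $h\colon H(\chi)^{<\omega}\to H(\chi)$. Fix a name $\dot h$ and a sufficiently large regular $\rho$. By Magidor's characterization of supercompactness \cite{Magidor}, there are in $V$ a regular $\bar\rho<\kappa$ and an elementary $j\colon H(\bar\rho)\to H(\rho)$ with an inaccessible critical point $\alpha$, such that $j(\alpha)=\kappa$ and $\beta$, $\chi$, $\MM$, $\dot\PP$, $\dot h$ are in the range of $j$. Then $\beta<\alpha$, $j(\MM_\alpha)=\MM$, and $j$ fixes every condition of $\MM_\alpha$. The lift of $j$ through $G_\alpha$ and $G$ fixes $\PP$ and its conditions. So $j$ extends to
\[j\colon H(\bar\rho)^{W_\alpha}\to H(\rho)^{V[G][H]}.\]
Let $j(\bar\chi)=\chi$, $\bar N=H(\bar\chi)^{W_\alpha}$ and $N=j[\bar N]$. Then $N\prec H(\chi)^{V[G][H]}$ is closed under $h$, includes $\omega_1$, and has cardinality $\aleph_1$.

Let $d\subseteq j(\bar x)$ with $\bar x\in\bar N$, and assume that $d\cap a\in N$ for all countable $a\in N$. Put $\bar d=\{y\in\bar x\mid j(y)\in d\}$. If $\bar a\subseteq\bar x$ is countable in $W_\alpha$, then $\bar a\in\bar N$. Hence $d\cap j(\bar a)=j(\bar v)$ for some $\bar v\in\bar N$, and $\bar v=\bar d\cap\bar a$. So $\bar d$ is approximated by $W_\alpha$. By Lemma \ref{lem:quotient}, $\bar d\in W_\alpha$, and therefore $\bar d\in\bar N$. Finally, $j(\bar d)\cap N=d\cap N$, so $N$ is guessing.
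\end{proof}

\section{Open Questions}

Our results concern particular models. By \cite{LS}, the guessing model property alone does not prevent a small forcing from adding a Kurepa tree. A forcing axiom might.

\begin{question}
Does $\mathrm{PFA}$, or Martin's Maximum, imply that no small forcing adds a Kurepa tree?
\end{question}

Baumgartner \cite{Baumgartner} proved that in the Levy model no Aronszajn tree has $\aleph_2$ uncountable downward closed subtrees with pairwise countable intersections. This is stronger than the absence of Kurepa trees. Lemma \ref{lem:suslin} recovers his analysis over a small extension only for Suslin subtrees.

\begin{question}
Can a small forcing over the Levy model add an Aronszajn tree with such a family of subtrees?
\end{question}

Finally, the proof of Theorem \ref{thm:mahlo} uses the order of the two steps, since a c.c.c.\ quotient may lose its chain condition after a small forcing.

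\begin{question}
After the Levy collapse of a Mahlo cardinal, can a c.c.c.\ forcing followed by a small forcing add a Kurepa tree?
\end{question}

\end{document}
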